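\documentclass[a4paper,12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{Four tiles suffice to make orientability inaudible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'erard and Webb that an orientable flat surface with boundary can have the same Neumann spectrum as a nonorientable one. Each of our surfaces is made of four regular octagons. To pass from one to the other, we split a function into even and odd parts, turn the even part through a right angle, and replace the two components of the odd part by their difference and their sum. We also show that the Dirichlet spectra differ. Other tiles give flat examples with smooth boundary, and hyperbolic examples with geodesic boundary.
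\end{abstract}

MSC~2020: 58J53, 58J50, 58J32

\tableofcontents

\section{Introduction}

The \emph{Neumann spectrum} of a compact Riemannian surface with boundary is the list, with multiplicities, of the eigenvalues of its Laplacian on functions with zero normal derivative along the boundary. Requiring instead that the functions vanish there gives the \emph{Dirichlet spectrum}. Since Kac's article \cite{K}, a property is called audible if the spectrum determines it. Gordon, Webb and Wolpert \cite{GWW} proved that the shape of a plane domain is not audible. B\'erard and Webb \cite{BW95,BW} proved that orientability is not audible either: they found two connected flat surfaces with piecewise smooth boundary and the same Neumann spectrum, only one of which is orientable. For a symmetric version of their pair, they also showed that the Dirichlet spectra differ.

Theirs is the simplest earlier proof known to us. Each surface has eight tiles, assembled according to one of two almost conjugate subgroups of a group of order $32$. Isospectrality then follows from an orbifold version of Sunada's theorem, or from an $8\times8$ matrix which is shown to be invertible and to respect all the gluings.

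This paper proves the same theorem with four tiles, and without orbifolds or group theory. The whole computation is the comparison of the two rows of table \eqref{conditions} below, and the map which matches them is visibly orthogonal.

The ingredients have a history. Transplantation of functions between tiled surfaces is due to Buser \cite{Bu} and B\'erard \cite{Be}; for its formulation in terms of quadratic forms, see also \cite{AEK}. The sum-and-difference map that we apply to odd functions is the two-tile transplantation of Levitin, Parnovski and Polterovich \cite[\S3]{LPP}, which grew out of \cite{JLNP} and is related to the dihedral group of order $8$ in \cite{BSS,BPB}. It concerns mixed Dirichlet--Neumann problems, and for such problems Herbrich \cite{H} has given a connected isospectral pair with only one orientable member. What we add is a way to obtain connected surfaces with pure Neumann conditions from the two-tile map. We let its two problems be the odd parts of two Neumann problems, and we use a symmetry of the tile to match the even parts. (Using different maps for different symmetry types is also the principle of Gordon's torus action method \cite{G}.)

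Section~\ref{Prelim} recalls two standard facts about Sobolev spaces. We build the surfaces in section~\ref{Construction} and prove their Neumann isospectrality in section~\ref{Transplantation}; this completes the proof of the main theorem. Section~\ref{Dirichlet} compares the Dirichlet spectra, and section~\ref{Concluding} discusses other tiles.

\section{Isospectrality of tiled surfaces}\label{Prelim}

Let $M$ be a compact Riemannian surface whose boundary is piecewise smooth, without cusps. Let $H^1(M)$ be the space of real functions on the interior of $M$ which are square integrable together with their distributional gradient. By the min-max principle (see \cite[Chapter~I]{C}), the $k$th Neumann eigenvalue of $M$ is
\[
\min_{\substack{V\subset H^1(M)\\ \dim V=k}}\ \max_{0\ne f\in V}R_M(f),
\qquad\text{where}\quad
R_M(f)=\frac{\int_M|\nabla f|^2}{\int_M f^2}.
\]
Hence \emph{two surfaces are Neumann isospectral if there is a linear bijection between their spaces $H^1$ which preserves $\int f^2$ and $\int|\nabla f|^2$.} No normal derivatives need to be examined.

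Suppose next that $M$ is obtained by gluing tiles along some of their sides. Then \emph{a function lies in $H^1(M)$ if and only if it is $H^1$ on each tile and its two traces agree on each glued side.} Indeed, integration by parts shows that the distributional gradient of a piecewise $H^1$ function is its piecewise gradient plus a term carried by the glued sides, namely the jump of the traces times the unit normal. From now on, values on a side are understood as traces.

\section{Construction}\label{Construction}

Our aim is the following result.

\begin{theorem}[B\'erard--Webb]\label{main}
There are compact connected flat surfaces with boundary $M_1$ and $M_2$, having the same Neumann spectrum, such that $M_2$ is orientable and $M_1$ is not.
\end{theorem}

Let $T$ be a regular octagon in the plane, with horizontal sides $N,S$ and vertical sides $E,W$. The quarter turn $r$ about its center is an isometry of $T$ which interchanges $N\cup S$ and $E\cup W$.

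Take four copies of $T$, numbered $1$ to $4$. To glue tiles $i$ and $j$ along a side is to identify each point of that side in tile $i$ with the same point in tile $j$. Near that side, the two tiles then look like $T$ and its mirror image. Define $M_1$ and $M_2$ by gluing the following pairs, and leaving all other sides as boundary:
\begin{equation}\label{gluing}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{along }N & \text{along }S & \text{along both }E\text{ and }W\\ \hline
M_1 & \{1,2\},\ \{3,4\} & \{1,4\},\ \{2,3\} & \{2,4\}\\
M_2 & \{1,3\} & \{2,4\} & \{1,2\},\ \{3,4\}
\end{array}
\end{equation}

\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt},font=\small]
\begin{scope}[shift={(0,1.2)}]
\draw (22.5:1.3)--(67.5:1.3)--(112.5:1.3)--(157.5:1.3)--(202.5:1.3)
      --(247.5:1.3)--(292.5:1.3)--(337.5:1.3)--cycle;
\draw[ultra thick] (67.5:1.3)--(112.5:1.3) (157.5:1.3)--(202.5:1.3)
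      (247.5:1.3)--(292.5:1.3) (337.5:1.3)--(22.5:1.3);
\node at (90:1.5) {$N$}; \node at (270:1.5) {$S$};
\node at (0:1.5) {$E$};  \node at (180:1.55) {$W$};
\node at (0,0) {$T$};
\end{scope}
\begin{scope}[shift={(3.6,0)}]
\node[v] (a1) at (0,2.4) {1}; \node[v] (a2) at (2.4,2.4) {2};
\node[v] (a3) at (2.4,0) {3}; \node[v] (a4) at (0,0) {4};
\draw (a1)--node[above]{$N$}(a2); \draw (a4)--node[below]{$N$}(a3);
\draw (a1)--node[left]{$S$}(a4);  \draw (a2)--node[right]{$S$}(a3);
\draw (a4) to[bend left=15] node[above left=-2pt]{$E$} (a2);
\draw (a4) to[bend right=15] node[below right=-2pt]{$W$} (a2);
\node at (1.2,-1.1) {$M_1$};
\end{scope}
\begin{scope}[shift={(8.2,0)}]
\node[v] (b1) at (0,2.4) {1}; \node[v] (b2) at (2.4,2.4) {2};
\node[v] (b3) at (0,0) {3};   \node[v] (b4) at (2.4,0) {4};
\draw (b1)--node[left]{$N$}(b3); \draw (b2)--node[right]{$S$}(b4);
\draw (b1) to[bend left=15] node[above]{$E$} (b2);
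\draw (b1) to[bend right=15] node[below]{$W$} (b2);
\draw (b3) to[bend left=15] node[above]{$E$} (b4);
\draw (b3) to[bend right=15] node[below]{$W$} (b4);
\node at (1.2,-1.1) {$M_2$};
\end{scope}
\end{tikzpicture}

{\it Figure 1. The tile and the two gluing patterns.}
\end{center}

Both surfaces are compact, connected and flat. There are no cone points: the sides $N,E,S,W$ are disjoint, so every vertex becomes a boundary corner, of angle $3\pi/4$ or $3\pi/2$.

Since tiles are glued as mirror images, orienting either surface amounts to giving each tile a sign, with opposite signs on tiles that are glued together. On $M_2$, give the sign $+$ to tiles $1,4$ and the sign $-$ to tiles $2,3$. On $M_1$ there is no such choice, because any two of the tiles $1,2,4$ are glued together. So $M_2$ is orientable and $M_1$ is not.

\section{Transplantation}\label{Transplantation}

\begin{proof}[Proof of Theorem~\ref{main}]
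Only the isospectrality remains. A function $f$ on either surface is given by its restrictions $f_1,\dots,f_4$ to the tiles, which are functions on $T$. Write these, in the unique possible way, as
\[
(f_1,f_2,f_3,f_4)=(a+c,\ b+d,\ a-c,\ b-d).
\]
Then
\begin{equation}\label{norms}
\begin{aligned}
\int f^2&=2\int_T\bigl(a^2+b^2+c^2+d^2\bigr),\\
\int|\nabla f|^2&=2\int_T\bigl(|\nabla a|^2+|\nabla b|^2+|\nabla c|^2+|\nabla d|^2\bigr).
\end{aligned}
\end{equation}
Each pair $\{i,j\}$ in \eqref{gluing} imposes the condition $f_i=f_j$ on the corresponding side. So $H^1(M_1)$ and $H^1(M_2)$ consist of the quadruples $(a,b,c,d)\in H^1(T)^4$ which satisfy, respectively,
\begin{equation}\label{conditions}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{on }N & \text{on }S & \text{on }E\cup W\\ \hline
M_1 & a=b,\ \ c=d & a=b,\ \ c=-d & d=0\\
M_2 & c=0 & d=0 & a=b,\ \ c=d
\end{array}
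\end{equation}
Now consider the linear bijection of $H^1(T)^4$ which sends $(a,b,c,d)$ to
\begin{equation}\label{map}
(a',b',c',d')=\Bigl(a\circ r,\ \ b\circ r,\ \ \frac{c-d}{\sqrt2},\ \ \frac{c+d}{\sqrt2}\Bigr).
\end{equation}
It preserves both integrals in \eqref{norms}, since $r$ is an isometry and $(c,d)\mapsto(c',d')$ is a rotation. We have $a=b$ on $N\cup S$ if and only if $a'=b'$ on $E\cup W$. Moreover, on any side,
\[
c=d\iff c'=0,\qquad c=-d\iff d'=0,\qquad d=0\iff c'=d'.
\]
Thus $(a,b,c,d)$ satisfies the first row of \eqref{conditions} if and only if $(a',b',c',d')$ satisfies the second. Hence \eqref{map} maps $H^1(M_1)$ bijectively onto $H^1(M_2)$, and the Neumann spectra are equal.
\end{proof}

\begin{rem}\label{involution}
Exchanging tile $1$ with tile $3$, and tile $2$ with tile $4$, preserves \eqref{gluing}. It therefore defines an isometric involution $\rho$ of each surface. The pairs $(a,b)$ and $(c,d)$ describe the even and odd parts of $f$ under $\rho$. Unlike the usual transplantations, \eqref{map} is not a constant matrix applied to $(f_1,\dots,f_4)$: it moves the points of the tile for even functions, but not for odd ones.
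\end{rem}

\section{The surfaces are not Dirichlet isospectral}\label{Dirichlet}

Let $H^1_0(M)$ be the space of functions in $H^1(M)$ with zero trace on $\partial M$. We recall that the lowest Dirichlet eigenvalue $\lambda(M)$ of a connected surface is the minimum of $R_M$ on $H^1_0(M)\setminus\{0\}$, that every minimizer is an eigenfunction, and that some minimizer is positive throughout the interior \cite[Chapter~I]{C}. In constant curvature, eigenfunctions are real analytic in the interior.

We follow the plan of the argument of Fefferman used in \cite{BW}: a first eigenfunction of one surface yields a test function on the other, and analyticity excludes equality. Our test function comes from taking a minimum and a maximum, as in polarization \cite{BS}.

\begin{theorem}\label{dir}
The surfaces of section~\ref{Construction} satisfy $\lambda(M_1)<\lambda(M_2)$.
\end{theorem}

\begin{proof}
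Let $g$ be a positive first Dirichlet eigenfunction of $M_2$. Replacing $g$ by $g+g\circ\rho$, we may assume that its restrictions to the four tiles are $(u,v,u,v)$. By \eqref{gluing}, away from the vertices,
\[
u>0=v\ \text{ on }N,\qquad v>0=u\ \text{ on }S,\qquad u=v\ \text{ on }E\cup W,
\]
and $u=v=0$ on the rest of $\partial T$.

Put $p=\min(u,v)$ and $q=\max(u,v)$. These functions lie in $H^1(T)$, and almost everywhere
\begin{equation}\label{lattice}
p^2+q^2=u^2+v^2,\qquad |\nabla p|^2+|\nabla q|^2=|\nabla u|^2+|\nabla v|^2
\end{equation}
(see \cite[\S7.4]{GT}). Traces commute with minima and maxima, so $p=0$ on $N\cup S$, $p=q$ on $E\cup W$, and $p=q=0$ on the rest of $\partial T$. Define $f$ on $M_1$ by
\[
(f_1,f_2,f_3,f_4)=(p\circ r,\ q\circ r,\ p\circ r,\ q\circ r).
\]
On $N\cup S$ all four functions agree. On $E\cup W$ we have $f_2=f_4$ and $f_1=f_3=0$. On the rest of $\partial T$ all four vanish. Hence $f\in H^1_0(M_1)$, and \eqref{lattice} gives
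\[
\lambda(M_1)\le R_{M_1}(f)=R_{M_2}(g)=\lambda(M_2).
\]
If equality held, $f$ would be an eigenfunction. Then $p$, like $u$ and $v$, would be real analytic on the connected interior of $T$, and the identity $(p-u)(p-v)=0$ would force $p\equiv u$ or $p\equiv v$. The first is false on $N$, and the second is false on $S$.
\end{proof}

\section{Smooth boundaries; concluding remarks}\label{Concluding}

The surfaces above have corners, as do the flat surfaces of \cite{BW}. A change of tile removes them.

\begin{theorem}\label{smooth}
There are flat surfaces with smooth boundary satisfying the conclusions of Theorems~\ref{main} and~\ref{dir}. There are also a two-holed Klein bottle $M_1$ and a two-holed torus $M_2$, both hyperbolic with geodesic boundary, which are Neumann isospectral and satisfy $\lambda(M_1)<\lambda(M_2)$.
\end{theorem}

\begin{proof}
For the flat pair, take four congruent Euclidean isosceles triangles with base angles $\pi/8$. Join them cyclically along their equal sides around a common apex, and remove a small open disk centered at the apex. Let $T$ be the resulting flat annulus, and call the four bases $N,E,S,W$, in cyclic order. For the hyperbolic pair, let $T$ be the regular hyperbolic quadrilateral with angles $\pi/4$ and consecutive sides $N,E,S,W$. In both cases $T$ is connected and orientable, the four named sides are geodesic and meet at angles $\pi/4$, and an isometry $r$ permutes them cyclically.

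Glue four copies of $T$ according to \eqref{gluing}. At each corner of $T$, the four tiles are joined in an open chain, in the following order:
\[
\begin{array}{c|c|c}
 & \text{at either end of }N & \text{at either end of }S\\ \hline
M_1 & 1,2,4,3 & 1,4,2,3\\
M_2 & 2,1,3,4 & 1,2,4,3
\end{array}
\]
So each corner gives a single boundary point of total angle $\pi$, near which the boundary is a smooth geodesic. Hence $M_1$ and $M_2$ are smooth surfaces with smooth boundary. The arguments for connectedness, orientability and the two spectra apply without change.

In the hyperbolic case, each surface has $4$ vertices, $10$ edges and $4$ faces, so its Euler characteristic is $-2$. Its four unglued sides form two boundary circles. The classification of surfaces now identifies $M_1$ and $M_2$.
\end{proof}

\begin{remarks}
We end with three comparisons with earlier work.
\begin{enumerate}
\item An oriented Riemannian surface has a compatible complex structure, and a nonorientable surface has no complex structure. So we also recover the corollary in \cite{BW} that the Neumann spectrum does not detect the existence of a complex structure.

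\item The hyperbolic pair has no closed counterpart. Doyle and Rossetti \cite{DR} proved that isospectral closed hyperbolic surfaces have the same number of orientation-reversing closed geodesics of each length; in particular, if one is orientable, so is the other.

\item Our proof needs the symmetry $r$ of the tile. The eight-tile pattern of \cite{BW} gives Neumann isospectral surfaces for asymmetric tiles too. The theorem does not call for that freedom, and giving it up is what shortens the proof.
\end{enumerate}
\end{remarks}

\end{document}
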